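\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\dist}{\mathrm{dist}}

\title{Counting and Locating with Errors\\ on General Run-Length Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any run-length context-free grammar generating a text of length $n$ can be
indexed for approximate pattern matching within space linear in the size of the grammar.
For every constant $k$ fixed when the index is built, it counts the occurrences of a pattern
of length $m$ with up to $k$ mismatches in time $O(m\log^{O(k)}n)$, and those with up to $k$
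edits in time $O(m\log^{O(k^2)}n)$. It also lists them in polylogarithmic time each. To our
knowledge, these are the first such guarantees within space bounded by a measure of
repetitiveness. As an application, they hold in $\delta$-optimal space.
\end{abstract}

\section{Introduction}

A repetitive text $T[1\dd n]$ can be stored as a context-free grammar (CFG) that generates
$T$ and nothing else \cite{KY00}. Such a grammar may be far smaller than the text, and it
can be queried directly. Within space proportional to its size one can extract any substring
\cite{BLRSRW15}, locate the occurrences of a pattern $P[1\dd m]$ \cite{CNP21}, and count
them \cite{Nav19}. The survey \cite{Nav21} covers these and related indexes.

Run-length CFGs (RLCFGs) \cite{NIIBT16} also admit rules $A\to B^s$ at constant cost. They
reach the optimal space in terms of the substring complexity $\delta$ of the text
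\cite{KNP23,KNO24}. Exact search on an arbitrary RLCFG of size $g_{rl}$ is well understood.
In $O(g_{rl})$ space, Christiansen et al.~\cite{CEKNP20} locate the $occ$ occurrences of $P$
in time $O(m\log n+occ\log^\epsilon n)$, and Navarro and Pacheco \cite{NP25} count them in
time $O(m\log^{2+\epsilon}n)$.

Much less is known about \emph{approximate} search, where an occurrence may differ from $P$
by up to $k$ mismatches or edits. Yet this is the query needed to align sequencing reads
against a collection of genomes, one of the main uses of repetitive collections.

On uncompressed texts and for constant $k$, the errata trees of Cole, Gottlieb and Lewenstein
\cite{CGL04} report the approximate occurrences with only a polylogarithmic overhead, and
Chan et al.~\cite{CLSTW11} achieve this in $O(n)$ words. The solutions for repetitive texts
give up one of the desired guarantees. Those that traverse the compressed representation
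\cite{BLRSRW15,GGP15,CKW20} take time at least linear in its size. Hybrid indexes
\cite{FGHP14} fix a maximum pattern length, and their space grows with it. Running an exact
index on every string close to $P$ multiplies the time by about $(m\sigma)^k$ on an alphabet
of size $\sigma$. As far as we know, it has remained open whether approximate search is
possible in grammar-bounded space and in time $O(m\,\mathrm{polylog}\,n)$, plus
polylogarithmic time per reported occurrence.

In this paper we answer this question affirmatively, for every RLCFG and every constant $k$.
Our index takes $O(g_{rl})$ words. It counts the occurrences with $k$ mismatches in time
$O(m\log^{O(k)}n)$, and those with $k$ edits in time $O(m\log^{O(k^2)}n)$. To locate them,
$m$ is replaced by $m+occ$ in these bounds. The times are worst-case and independent of
$\sigma$. The counts are exact: a text position counts once, however many alignments start
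there. We have not tried to reduce the constants in the exponents. A strong dependence on
$k$ is to be expected: under the Strong Exponential Time Hypothesis, no index built in
polynomial time has strongly sublinear query time for $k=\Theta(\log n)$ \cite{CFS19}.

Our starting point is the idea with which Navarro and Pacheco \cite{NP25} count on
run-length rules. If $P$ spans many copies of $B$ in $A\to B^s$, then $P$ reveals the
shortest period of the expansion of $A$, and all the rules that share this periodic root can
be added up at once. We show that this survives errors, even though $P$ itself need not be
periodic and may match at several alignments per period. All the other rules become weighted
points. To add up the points that match with errors, we decide a match through a constant
number of comparisons between values known to the point and values known to the pattern.
This gives a search tree that is too large by a polylogarithmic factor. We store only its top
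and recover the rest by function inversion, following \cite{ACDI24,BBM26}.

\section{Basic Concepts}

We use the RAM model with words of $\Theta(\log n)$ bits, and measure space in words. Symbols
are integers that fit in $O(1)$ words. The number of errors $k\ge1$ is a constant. Constant
factors may depend on $k$, but those hidden in the exponents of $\log n$ do not.

\subsection{Strings and periods}

We write $S[i\dd j]=S[i]\cdots S[j]$, $S[i\dd j)=S[i\dd j-1]$, and $S(i\dd j]=S[i+1\dd j]$.
The length of the longest common prefix of $U$ and $V$ is $\lcp(U,V)$. If $H$ lies
lexicographically between $U$ and $V$, then
\begin{equation}\label{eq:lcp}
\lcp(U,V)=\min(\lcp(U,H),\lcp(H,V)).
\end{equation}
An integer $1\le p\le|S|$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ whenever both are
defined. The shortest period, $p(S)$, is computable in $O(|S|)$ time.

\begin{lemma}[\cite{FW65}]\label{lem:fw}
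The shortest period of $S$ divides every period $p\le|S|/2$ of $S$.
\end{lemma}

\subsection{Approximate occurrences}

The \emph{Hamming distance} between two strings of equal length is the number of positions
where they differ. The \emph{edit distance} is the least number of insertions, deletions and
substitutions that turn one string into the other. We write $\dist$ for the distance in use.

\begin{definition}
A position $i\in[1\dd n]$ is a \emph{$k$-occurrence} of $P$ in $T$ if
$\dist(P,T[i\dd j))\le k$ for some $j\in[i\dd n+1]$. For the Hamming distance we require
$j=i+m$.
\end{definition}

\begin{lemma}[\cite{LV86,LV89}]\label{lem:lv}
For either distance, $\min(k+1,\dist(U,V))$ can be computed with $O(k^2)$ operations and
$\lcp$ queries between suffixes of $U$ and suffixes of $V$.
\end{lemma}

\subsection{Range queries on grids}\label{sec:grids}

Chazelle \cite{Cha88} stores $N$ weighted points of the plane in $O(N)$ space, after
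$O(N\,\mathrm{polylog}\,N)$ preprocessing time. Given an orthogonal range, his structures add
up the weights in it in time $O(\log^3N)$, and list its $z$ points in time $O((z+1)\log N)$.
His bounds are slightly better, but these suffice here.

\subsection{Run-length grammars}\label{sec:grammars}

An RLCFG for $T$ has one rule per nonterminal and generates only $T$. A rule is either
$A\to\alpha_1\cdots\alpha_t$, of size $t$, or a \emph{run-length rule} $A\to B^s$ with
$s\ge2$, of size $2$. The size $g_{rl}$ of the grammar is the total size of its rules; we
assume $g_{rl}=O(n)$ and that every rule is used. The string generated by $A$ is $\exp(A)$,
and $|A|=|\exp(A)|$. In the \emph{parse tree}, a node with rule $A\to B^s$ has $s$ children.

\begin{lemma}\label{lem:tools}
From an RLCFG of size $g_{rl}$ for $T$ we can build the following, in $O(n\log n)$ expected
time and with total size $O(g_{rl})$.
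\begin{enumerate}
\item[(a)] An RLCFG for $T$ whose parse tree has height $O(\log n)$ and whose rules have the
forms $A\to a$, $A\to BC$ and $A\to B^s$.
\item[(b)] A structure that returns any symbol of $T$, and the $\lcp$ of two suffixes or of
two reversed prefixes of $T$, in time $O(\log^2n)$.
\item[(c)] A structure that finds one exact occurrence in $T$ of a string of length $m$, or
tells that there is none, in time $O(m\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the balancing theorem of Navarro, Olivares and Urbina \cite{NOU22}. They also
compute any symbol, and the Karp--Rabin fingerprint of any substring, in time $O(\log n)$.
A fingerprint function with no collisions among the substrings of $T$ whose length is the
same power of two is found in $O(n\log n)$ expected time \cite{BGSV14}. Trying the powers of
two in decreasing order then gives (b). Part (c) is the index of Christiansen et
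al.~\cite[App.~A.4]{CEKNP20}, stopped at the first occurrence it finds.
\end{proof}

From now on the grammar has the form (a). Let $c(A)$ be the number of parse tree nodes
labeled $A$. For each rule $A\to BC$ or $A\to B^s$ we fix one such node, and call $b_A$ the
text position where its second child starts. All the values $|A|$, $c(A)$ and $b_A$ are
computed by traversing the rules in topological order. We also store where each symbol is
mentioned in the rules. Following these mentions up to the root lists the text positions of
the $c(A)$ nodes labeled $A$, in $O(\log n)$ time each.

\subsection{Inverting functions}

Hellman \cite{Hel80} and Fiat and Naor \cite{FN99} showed how to invert a function while
storing much less than its table. We need all the preimages of a value, a variant studied in
\cite{McC24,ACDI24,DGYZ26}. The next lemma follows those ideas and uses the chains of
Oechslin \cite{Oec03}. We prove it because we cannot afford hidden logarithmic factors in
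the space.

\begin{lemma}\label{lem:invert}
Let $f:[0\dd D)\to[0\dd D)$ be computable in time $t_f\ge1$, and let every value have at
most $\tau$ preimages. A structure of $O(1+D/\tau)$ words lists the preimages of any value in
time $O(t_f\,\tau^3\log^3D)$. It is built in $O(t_f\,D\log D)$ expected time.
\end{lemma}
\begin{proof}
Take a prime $D'\in[D\dd 2D]$, set $f(x)=x$ on $[D\dd D')$, and let
$t=\tau\lceil\log_2D'\rceil$. If $D<4\tau t^2$, we answer queries by scanning the domain.
Otherwise, let $w=\lfloor D'/(4\tau t)\rfloor\ge1$ and $\rho=wt/D'$, so that
$1/(8\tau)\le\rho\le1/(4\tau)$.

A \emph{table} uses $t$ independent random affine maps $h_1,\ldots,h_t$ modulo $D'$. The
values of each map are uniform and pairwise independent. For $a\in[0\dd w)$, \emph{chain} $a$
is given by $y_0=a$, $x_j=h_j(y_{j-1})$ and $y_j=f(x_j)$, for $j=1,\ldots,t$. A chain is
\emph{kept} if no other chain has the same end $y_t$. In that case it \emph{covers}
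$x_1,\ldots,x_t$. The table stores its maps and the sorted pairs $(y_t,a)$ of the kept chains.

Condition on the whole of chain $a$. This fixes one value of each map; the maps remain
independent and each of their other values remains uniform. Another chain that differs from
chain $a$ at $y_{j-1}$ therefore meets it at $y_j$ with probability at most $\tau/D'$. Thus
chain $a$ is kept with probability at least $1-wt\tau/D'\ge3/4$.

Fix $x$, and let $E_{a,j}$ be the event that chain $a$ is kept and has $x_j=x$. Its
probability is at least $3/(4D')$. Two distinct events with the same $j$ are disjoint, as
their chains would merge. Two events with different $j$ hold together with probability at
most $1/D'^2$, as the later map is independent of the earlier ones. By inclusion--exclusion,
the table covers $x$ with probability at least $3\rho/4-\rho^2/2\ge1/(16\tau)$. Hence
$\lceil16\tau\ln(2D')\rceil$ independent tables cover all the elements with probability at
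least $1/2$, and we repeat the construction until they do. They take
$O((w+t)\tau\log D)=O(D/\tau+t^2)=O(D/\tau)$ words, and each attempt evaluates $f$
$O(D\log D)$ times.

To invert $y$, we try every table and every $j$. We set $y_j=y$, continue the chain up to
$y_t$, and search for $y_t$ in the table. If we find a chain, we recompute its element $x_j$
and report it if $f(x_j)=y$. Every preimage is covered, so it is reported. Each table costs
$O(t_f\,t^2)$ time. Repeated answers are removed by sorting.
\end{proof}

\section{Exact Counting with Grammars}\label{sec:exact}

Grammar indexes descend from a scheme of K\"arkk\"ainen and Ukkonen \cite{KU96}. They search
for the occurrences that cross a boundary between two symbols of a rule, and obtain all the
others as copies. We state this principle for arbitrary text windows, so that it does not
depend on what is being searched for.

A \emph{window} of length $L\ge2$ is a fragment $T[i\dd i+L)$ of $T[1\dd n]$. Its
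\emph{locus} is the lowest parse tree node that covers it. Its \emph{cut} is the number
$r\in[1\dd L)$ of its symbols that lie in the child of the locus where it starts.

\begin{lemma}\label{lem:windows}
Let $A\to BC$ or $A\to B^s$ be a rule. Every window of length $L$ with cut $r$ and locus
labeled $A$ spells $T[b_A-r\dd b_A-r+L)$. There is no such window if $r>|B|$. Otherwise, each
node labeled $A$ is the locus of
\begin{itemize}
\item one such window if $L-r\le|C|$, and none otherwise, when $A\to BC$;
\item $\max(0,s-\lceil(L-r)/|B|\rceil)$ such windows, when $A\to B^s$.
\end{itemize}
\end{lemma}
\begin{proof}
The window starts $r$ symbols before the end of a child labeled $B$, so $r\le|B|$, and it
must end inside $\exp(A)$. This settles $A\to BC$. For $A\to B^s$, the window that starts in
child number $h$ fits if and only if $h|B|+L-r\le s|B|$. All the windows that fit spell the
same string as the one with $h=1$, because $|B|$ is a period of $\exp(A)$.
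\end{proof}

Navarro \cite{Nav19} counts on CFGs by turning each boundary into a grid point of weight
$c(A)$. The coordinates are the lexicographic ranks of the strings on its two sides. For each
cut of $P$, the matching boundaries then form a range, whose weights are added up.

For $A\to B^s$, the multiplicity in Lemma~\ref{lem:windows} depends on both the rule and the
query, so it cannot be stored as a weight. Christiansen et al.~\cite{CEKNP20} overcame this
for grammars where $|B|$ is always the shortest period of $\exp(A)$. Navarro and Pacheco
\cite{NP25} removed that restriction by means of the following property.

\begin{definition}
The \emph{root} of a rule $A\to B^s$ is $\pi_A=\exp(A)[1\dd p]$, where $p=p(\exp(A))$. We
write $s_A=|A|/p$.
\end{definition}

\begin{lemma}[cf.~\cite{NP25}]\label{lem:root}
For a rule $A\to B^s$, the length $|\pi_A|$ divides $|B|$, and thus
$\exp(A)=\pi_A^{s_A}$. If $Z$ is a substring of $\exp(A)$ with $|Z|\ge2|B|$, then
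$p(Z)=|\pi_A|$ and $\pi_A$ is a rotation of $Z[1\dd p(Z)]$.
\end{lemma}
\begin{proof}
Since $|B|\le|A|/2$ is a period of $\exp(A)$, Lemma~\ref{lem:fw} gives the first claim. Since
$|\pi_A|\le|Z|/2$ is a period of $Z$, it is a multiple of $p(Z)$. As $Z$ contains a whole
copy of $\pi_A$, the root is a power of a string of length $p(Z)$. Then $p(Z)$ is a period of
$\exp(A)$, which forces $p(Z)=|\pi_A|$. Every substring of $\exp(A)$ of this length is a
rotation of $\pi_A$.
\end{proof}

They group the run-length rules by root. Within a group, each node labeled $A$ holds $s_A$
occurrences of a long periodic pattern, minus a correction that is the same for the whole
group. One grid per root, with the two weights $s_A\,c(A)$ and $c(A)$, then yields the total.

\section{Indexing with Errors}\label{sec:errors}

An errata tree \cite{CGL04} splits a set of strings according to where they branch off from
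a heavy path of their trie. It keeps extra copies of the strings in which that first
difference is corrected, and recurses on them with one error less. Each error costs a
logarithmic factor, so the tree of all the text suffixes takes $O(n\log^kn)$ space.
Kociumaka and Radoszewski \cite{KR26} save one of those factors in the case of mismatches.

Chan et al.~\cite{CLSTW11} reach linear space by applying errata trees to a sample of the
text positions. Bibbens, Borevitz and McCauley \cite{BBM26} instead use function inversion to
reduce the space of indexes for mismatches on plain texts. Aronov et al.~\cite{ACDI24} count
on implicit point sets by storing the counts of the large ranges and recovering the small
ranges by inversion. Our way of saving space comes from these last two works.

One could build errata trees on the strings around the boundaries of a grammar, but three
difficulties would remain. First, the space would exceed $g_{rl}$ by a polylogarithmic
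factor, and the boundaries cannot be sampled, since an occurrence may cross only one of them.
Second, under the edit distance a position is reached through several alignments, so adding
up weights would overcount. Third, the multiplicities of the run-length rules still depend on
the query, and now the pattern need not have the period of those rules.

\section{Our Solution}\label{sec:ours}

We treat both distances together. Let $\kappa=0$ for the Hamming distance and $\kappa=k$ for
the edit distance, and let $L=m+\kappa$. We assume $m>k$, and thus $L\ge2$. Otherwise every
position is a $k$-occurrence (for the Hamming distance, every position where $P$ fits).

\begin{definition}
A string $W$ of length $L$ is a \emph{match} if $\dist(P,W[1\dd m+d])\le k$ for some
$d\in[-\kappa\dd\kappa]$.
\end{definition}

Before building anything, we append to the text and its grammar $2\kappa$ copies of a new
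symbol $\$$ that appears in no pattern. From now on, $n$ includes them. The $k$-occurrences
in the original text are then exactly the starting positions of the windows that are matches.
Indeed, a string within distance $k$ of $P$ has length between $m-\kappa$ and $m+\kappa$, so
its window fits in the padded text. Conversely, removing trailing symbols $\$$ from a string
does not increase its edit distance to $P$.

Our task is thus to count and list the matching windows. We assume $L\le n$, as otherwise
there are none. For convenience, positions outside $[1\dd n]$ also read as $\$$.

\begin{definition}
A \emph{segment} is a nonempty range $(x\dd x']\subseteq[1\dd m]$. Its \emph{matrix} at text
position $i$ has, for $d,d'\in[-\kappa\dd\kappa]$, the entries
\[
M[d,d']=\min\bigl(k+1,\ \dist(P(x\dd x'],\,T[i+x+d\dd i+x'+d'))\bigr),
\]
with $M[d,d']=k+1$ if $x+d>x'+d'$. The segment is \emph{broken} at $i$ if
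$P(x\dd x']\ne T[i+x+d\dd i+x'+d)$ for all $d\in[-\kappa\dd\kappa]$.
\end{definition}

\begin{lemma}\label{lem:split}
Partition $[1\dd m]$ into segments whose matrices at $i$ are $M_1,\ldots,M_h$, from left to
right. Then $T[i\dd i+L)$ is a match if and only if $\sum_jM_j[d_{j-1},d_j]\le k$ for $d_0=0$
and some $d_1,\ldots,d_h\in[-\kappa\dd\kappa]$. If it is a match, then among any $k+1$
disjoint segments there is one that is not broken and whose string occurs in $T[i\dd i+L)$.
\end{lemma}
\begin{proof}
The first claim is immediate for the Hamming distance. For the edit distance, if the sum is
at most $k$, we concatenate the alignments of the segments. Conversely, we cut an alignment
of cost at most $k$ at the borders between segments. At each cut, the numbers of text and
pattern symbols consumed differ by some $d_j$ with $|d_j|\le k$.

For the second claim, complete the $k+1$ segments to a partition. One of them contributes $0$
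to the sum, so it equals its piece of the window and has $d_{j-1}=d_j$.
\end{proof}

We will often compare pieces of $P$ with pieces of $T$. The next lemma does so with no risk
of fingerprint collisions.

\begin{lemma}\label{lem:pattern}
In time $O(m\log^2n)$ we can either conclude that $P$ has no $k$-occurrence, or preprocess it
so that the $\lcp$ and the order of any two substrings of $P$ or $T$, or of their reverses,
are found in time $O(\log^2n)$.
\end{lemma}
\begin{proof}
We repeat the following up to $k+1$ times, until $P$ is exhausted. We remove the longest
prefix of the rest of $P$ that occurs in $T$, and then one more symbol. The prefix and one of
its occurrences are found by binary search with Lemma~\ref{lem:tools}(c).

If $P$ has a $k$-occurrence, then $P=U_0e_1U_1\cdots e_kU_k$, where each $U_j$ occurs in $T$
and $|e_j|\le1$. All the suffixes of the strings $U_j$ also occur in $T$. By induction, the
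first $j\le k$ rounds remove at least $U_0e_1\cdots U_{j-1}e_j$, and round $k+1$ removes the
rest. So, if $P$ is not exhausted, it has no $k$-occurrence.

Otherwise we have written $P$ as $O(k)$ single symbols and known fragments of $T$. Any
comparison then reduces to $O(k)$ uses of Lemma~\ref{lem:tools}(b). Runs of $\$$ lie at known
positions and are skipped arithmetically.
\end{proof}

We now divide the rules into two classes, which depend on the pattern length.

\begin{definition}
Let $\mu=\lfloor m/(2k+2)\rfloor$. A rule $A\to B^s$ is \emph{fine} if $|B|\le\mu$. The other
run-length rules, and all the rules $A\to BC$, are \emph{coarse}.
\end{definition}

Each window has exactly one locus, so the two classes can be counted separately.
Sections~\ref{sec:dialogues} and~\ref{sec:match} develop the tools for the coarse rules,
which are handled in Section~\ref{sec:coarse}. Section~\ref{sec:fine} handles the fine rules.

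\subsection{Adding up points through dialogues}\label{sec:dialogues}

A multilevel range tree \cite{Ben80} adds up the points that satisfy a fixed number of
comparisons with the query. We use one more fact about such trees. When a subtree is found to
lie on one side of the query, the key of its parent lies between the query and all the points
of the subtree. The following comparisons can therefore depend on that key.

\begin{definition}\label{def:dialogue}
A \emph{dialogue} is a deterministic procedure between a \emph{point} $u$ and a \emph{query}
$q$, which share an initially empty \emph{transcript}. The transcript determines whether the
dialogue accepts, rejects, or takes one of the following steps. Each party computes its
contribution from its own input and the transcript.
\begin{itemize}
\item \emph{Message.} Each party chooses an element of a fixed finite set. Both elements are
appended to the transcript.
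\item \emph{Comparison.} The point chooses a key $\alpha$ and the query a key $\beta$, from a
totally ordered set determined by the transcript. The transcript receives the outcome
($\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$) and a \emph{separator} $\gamma$. This is
an arbitrary key, of the kind that points choose at this step, with
$\min(\alpha,\beta)\le\gamma\le\max(\alpha,\beta)$.
\end{itemize}
The number of steps must be $O(1)$, and points and their keys must fit in $O(1)$ words. The
result must not depend on the separators. If it is to accept, we say that $q$ \emph{accepts}
$u$. The dialogue has \emph{step time} $\theta$ if this bounds the time to compute a
contribution, compare two keys, or determine the next step.
\end{definition}

Both parties may consult the structures of Lemma~\ref{lem:tools}. We assume that the bounds
on time and on the number of steps and comparisons also hold for transcripts that arise in no
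actual run. This is enforced by cutting off computations and using default values.

\begin{lemma}\label{lem:tree}
Consider $N\ge2$ weighted points and a dialogue with step time $\theta$ and at most
$\lambda\ge1$ comparisons. A structure of $O(N)$ words computes the total weight of the points
accepted by any query in time $O(\theta\log^{4\lambda+7}N)$. It lists those $z$ points in
time $O((z+1)\,\theta\log^{4\lambda+7}N)$. It is built in $O(N\theta\log^{\lambda+3}N)$
expected time.
\end{lemma}
\begin{proof}
\emph{The tree.} Each node has a transcript and a set $Y$ of points. The root has the empty
transcript and all the points. A node with $|Y|\le\tau$, for a parameter $\tau\ge1$ chosen
below, is a leaf called a \emph{bucket}. The children of any other node depend on what its
transcript prescribes.
\begin{itemize}
\item If it rejects, there are no children.
\item If it accepts, we split $Y$ into two halves by point number. They form two
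\emph{halving} children, with the same transcript.
\item For a message, there is one \emph{exit} child per pair of possible messages. It extends
the transcript with that pair, and receives the points of $Y$ that send the first of the two.
\item For a comparison, let $\gamma$ be the median of the keys of the points in $Y$. It splits
$Y$ into $Y_<$, $Y_=$ and $Y_>$. There are two \emph{search} children, with sets $Y_<$ and
$Y_>$ and the same transcript; each has at most $|Y|/2$ points. There are also five
\emph{exit} children, whose transcripts receive $\gamma$ and an outcome: $Y_<$ with outcome
$<$, $Y_>$ with outcome $>$, and $Y_=$ with each of the three outcomes.
\end{itemize}
The tree has height $O(\log N)$ and constant degree. A point $u$ belongs to at most one search
or halving child of any node. Hence, given $u$, a node that contains $u$ is identified by
\begin{enumerate}
\item the exit child taken at each completed step,
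\item the number of search children taken in each comparison, and
\item the number of halving children taken at the end.
\end{enumerate}
There are $O(\log^{\lambda+1}N)$ possible descriptions, whatever the value of $\tau$. We set
$\tau=\Theta(\log^{\lambda+1}N)$ large enough to give each description its own \emph{code} in
$[0\dd\tau)$.

The sizes of all the sets then add up to at most $N\tau$. So fewer than $N$ nodes have more
than $\tau$ points, and the tree has $O(N)$ nodes. Each node stores its transcript, its total
weight, its splitting key, and pointers to its children, in $O(1)$ words. The sets $Y$ are not
stored.

\emph{Recovering a bucket.} Number the pairs $(u,\mathit{code})$, and also the buckets, with
integers in $[0\dd D)$, where $D=\Theta(N\tau)$. Let $f$ map a pair to the number of the bucket
containing $u$ that the code describes, if there is one. Let $f$ map every other integer to
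itself. We evaluate $f$ in time $O(\theta\log N)$ by walking down the tree as the code
indicates, computing the messages and keys of $u$ on the way. Every value has at most $\tau+1$
preimages. By Lemma~\ref{lem:invert}, with $O(N)$ more words we can list the points of any
bucket in time
\[
O(\theta\log N\cdot\tau^3\log^3N)=O(\theta\log^{3\lambda+7}N).
\]
The at most one preimage that does not describe the bucket is recognized and discarded.

\emph{Queries.} We descend from the root, stopping at buckets and at accepting or rejecting
nodes. At a message, we enter all the children that agree with the message of $q$. At a
comparison where $q$ has key $\beta$, there are three cases.
\begin{itemize}
\item If $\beta>\gamma$, we enter the exit children $Y_<$ and $Y_=$ with outcome $<$, and the
search child $Y_>$.
\item If $\beta<\gamma$, we enter the exit children $Y_>$ and $Y_=$ with outcome $>$, and the
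search child $Y_<$.
\item If $\beta=\gamma$, we enter the exit children $Y_<$, $Y_=$ and $Y_>$, with outcomes $<$,
$=$ and $>$, respectively.
\end{itemize}
In all cases the children entered partition $Y$. Moreover, for each point $u$ of a visited
node, the transcript of the node is a legal transcript between $u$ and $q$. Therefore the
nodes where we stop partition the points. An accepting node contributes all its weight, and a
rejecting node contributes nothing. For a bucket, we list its points and run the dialogue with
each of them, using $\gamma=\alpha$ as the separator.

Each comparison follows one path of $O(\log N)$ search children, with $O(1)$ exits per node.
We thus visit $O(\log^\lambda N)$ nodes, which gives the time for the total weight. To list
the points, we also recover all the buckets below the accepting nodes where we stopped. These
buckets are nonempty and contain only accepted points, so there are at most $z$ of them.

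The tree is built in time $O(N\tau\theta)$ with linear-time median selection. The construction
of Lemma~\ref{lem:invert} takes $O(\theta\log N\cdot D\log D)$ expected time, which dominates.
\end{proof}

\subsection{A dialogue that recognizes matches}\label{sec:match}

Two comparisons suffice to make one of two strings public, up to at least their first
difference. The other party can then compute distances over that stretch on its own. Each time
we move past such a difference on all the diagonals, an error is forced, so we need to do it
only $O(k)$ times.

\begin{lemma}\label{lem:match}
Let the point hold a text position $b$. Let the query hold a cut $r\in[1\dd L)$ and the pattern
$P$, preprocessed with Lemma~\ref{lem:pattern}. There is a dialogue with $O(k(\kappa+1))$
comparisons and step time $O(\log^2n)$ that accepts if and only if $T[b-r\dd b-r+L)$ is a
match.
\end{lemma}
\begin{proof}
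Let $i=b-r$, which neither party knows, and let $r'=\min(r,m)$. The query sends
$r-r'\in[0\dd\kappa]$, so the point learns $b'=i+r'$. Write $P=RQ$ with $|R|=r'$. The parties
will partition $Q$ and $R$ into $O(k)$ segments and make their matrices at $i$ public. A matrix
has $O(1)$ possible values, so it fits in a message.

We cover $Q$ from left to right in \emph{phases}. At the start of a phase, the number $y$ of
symbols of $Q$ already covered is public, and the query has announced that $y<|Q|$. Let
$\beta=Q(y\dd|Q|]$. For each $d\in[-\kappa\dd\kappa]$ the parties make two comparisons.
\begin{enumerate}
\item They compare $\alpha_d=T[b'+y+d\dd b'+y+d+n)$ with $\beta$ lexicographically. The
separator is a fragment $H_d$ of $T$, given by its position.
\item They compare the integers $a_d=\lcp(\alpha_d,H_d)$ and $a'_d=\lcp(\beta,H_d)$. The
separator is an integer $t_d$.
\end{enumerate}
Let $t=\max_dt_d$, and let $d^*$ be the first $d$ that attains it. By Eq.~\eqref{eq:lcp},
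\begin{equation}\label{eq:progress}
\lcp(\alpha_d,\beta)=\min(a_d,a'_d)\le t\qquad\text{for all }d\in[-\kappa\dd\kappa].
\end{equation}

The phase covers the positions $(y\dd y+t+1]$ of $Q$. If $t\le4\kappa$, they form one
\emph{short} segment. Otherwise they form three segments,
\[
(y\dd y+2\kappa],\qquad(y+2\kappa\dd y+t-2\kappa],\qquad(y+t-2\kappa\dd y+t+1],
\]
of which the middle one is \emph{long} and the others are short. All of them are truncated at
$|Q|$, and the empty ones are dropped. The query announces which segments remain, and the
lengths of the short ones.

The matrix of a short segment depends only on the equalities between at most $4\kappa+1$
symbols of $Q$, known to the query, and at most $6\kappa+1$ symbols of $T$, known to the point.
Each party sends the rank of each of its symbols among its own distinct symbols. They then
merge their two sorted lists with $O(\kappa+1)$ comparisons. This makes all the equalities
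public, and with them the matrix.

For the long segment there are two cases, told apart by the outcome of the second comparison
for $d^*$.
\begin{itemize}
\item If $a_{d^*}\le a'_{d^*}$, then $t\le a'_{d^*}$, so $Q(y\dd y+t]=H_{d^*}[1\dd t]$. The
segment is not truncated, and the point knows its string as a fragment of $T$. The point
computes the matrix and sends it.
\item Otherwise $t\le a_{d^*}$, so $T[b'+y+d^*\dd b'+y+d^*+t)=H_{d^*}[1\dd t]$. The matrix
involves only text positions in $[b'+y+\kappa\dd b'+y+t-\kappa)$, all of which lie in that
fragment. The query reads them from $H_{d^*}$, computes the matrix, and sends it.
\end{itemize}
In both cases the matrix takes $O(\log^2n)$ time, by Lemmas~\ref{lem:lv}, \ref{lem:tools}(b)
and~\ref{lem:pattern}.

The query then announces whether $y+t+1\ge|Q|$, in which case $Q$ is covered. If not,
Eq.~\eqref{eq:progress} shows that $Q(y\dd y+t+1]$, taken as a single segment of $P$, is broken
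at $i$. We then start a new phase with $y+t+1$ in place of $y$. If $k+1$ phases do not cover
$Q$, we have $k+1$ disjoint broken segments and reject, which is correct by
Lemma~\ref{lem:split}.

We cover $R$ in the same way from right to left. Now $\beta$ is the reverse of $R[1\dd r'-y]$,
and $\alpha_d$ is the reverse of $T[b'-y+d-n\dd b'-y+d)$. The argument is the mirror image of
the one above, since the range of $d$ is symmetric.

If neither side rejects, the transcript determines the matrices of a partition of $[1\dd m]$.
We accept or reject as Lemma~\ref{lem:split} dictates. The partition depends on the separators,
but the result does not. There are at most $2k+2$ phases, each with $O(\kappa+1)$ comparisons.
\end{proof}

The dialogue reaches one verdict per window, taking all the alignments into account. This is
what avoids overcounting under the edit distance.

\subsection{Case of coarse rules}\label{sec:coarse}

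Let $A\to B^s$ be coarse. Then $|B|>m/(2k+2)$ and $L<2m$, so the quantity
$j=\lceil(L-r)/|B|\rceil$ of Lemma~\ref{lem:windows} is at most $4k+4$. We can afford one point
for each possible value of $j$. The points below do not depend on the pattern.

\begin{itemize}
\item A rule $A\to BC$ gives one point, of weight $c(A)$. It is \emph{eligible} for a query
$(P,r)$ if $r\le|B|$ and $L-r\le|C|$.
\item A rule $A\to B^s$ gives one point for each $j\in[1\dd\min(s-1,4k+4)]$, of weight
$(s-j)\,c(A)$. It is \emph{eligible} if $|B|>\mu$, $r\le|B|$ and $(j-1)|B|<L-r\le j|B|$.
\end{itemize}

In our dialogue, the point first sends the form of its rule, and eligibility is tested with at
most four comparisons. If the point is eligible, the parties run the dialogue of
Lemma~\ref{lem:match} with $b=b_A$; otherwise they reject. We build the structure of
Lemma~\ref{lem:tree} on these $O(g_{rl})$ points, with $\lambda=O(k(\kappa+1))$.

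\begin{lemma}\label{lem:coarse}
The $z$ matching windows whose locus has a coarse rule can be counted in time
$O(m\log^{4\lambda+9}n)$ and listed in time $O((m+z)\log^{4\lambda+9}n)$.
\end{lemma}
\begin{proof}
Fix a cut $r$. A fine rule has no eligible point. By Lemma~\ref{lem:windows}, a coarse rule has
exactly one eligible point if it has windows with cut $r$, and none otherwise. The weight of
that point is the number of those windows in $T$. They all spell $T[b_A-r\dd b_A-r+L)$, so they
are matches exactly when the point is accepted. The count is therefore the sum of the answers
to the $L-1<2m$ queries $(P,r)$.

To list the windows, we list the accepted points of each query. A point of $A\to BC$ gives the
offset $|B|-r$ from the start of $\exp(A)$. A point of $A\to B^s$ gives the offsets $h|B|-r$,
for $1\le h\le s-j$. We add these offsets to the positions of all the nodes labeled $A$, found
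as in Section~\ref{sec:grammars}. Every accepted point yields at least one window, and no
window is produced twice.
\end{proof}

\subsection{Case of fine rules}\label{sec:fine}

If $A\to B^s$ is fine, then $L>|B|$, so every window inside a node labeled $A$ has that node as
its locus. The pattern may not be periodic, but it still reveals the roots that matter. Let us
call \emph{blocks} the $k+1$ strings $P(2\mu j\dd2\mu(j+1)]$, for $0\le j\le k$. We assume
$\mu\ge1$, as otherwise there are no fine rules.

\begin{lemma}\label{lem:candidates}
Let $A\to B^s$ be fine, and let $\exp(A)$ contain a match. Then there are a block $Z$, with
$p=p(Z)\le\mu$, and a shift $\phi\in[0\dd p)$, such that $\pi_A=Z(\phi\dd\phi+p]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, some block $Z$ occurs in the match, and hence in $\exp(A)$. Since
$|Z|=2\mu\ge2|B|$, Lemma~\ref{lem:root} shows that $p=|\pi_A|\le\mu$ and that $\pi_A$ is a
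rotation of $Z[1\dd p]$. The rotations are the strings $Z(\phi\dd\phi+p]$, because $|Z|\ge2p$.
\end{proof}

This leaves at most $(k+1)\mu\le m/2$ candidate roots. Fix a block $Z$ with $p=p(Z)\le\mu$, and
let $Z^\infty$ be the infinite repetition of $Z[1\dd p]$. In exact search there is at most one
alignment of $P$ per period. Here we have a set of alignments,
\[
\Phi=\{x\in[0\dd p)\ :\ Z^\infty(x\dd x+L]\text{ is a match}\}.
\]
For each $\phi\in[0\dd p)$ we define the correction
\[
e_\phi=|\{x\in[1\dd L)\ :\ (\phi-x)\bmod p\in\Phi\}|.
\]
If $\Phi\ne\emptyset$, we also let $x_\phi$ be the least $x\ge0$ with $(\phi+x)\bmod p\in\Phi$.

\begin{lemma}\label{lem:formula}
Let $A\to B^s$ have root $Z(\phi\dd\phi+p]$. Then $\exp(A)$ contains a match if and only if
$\Phi\ne\emptyset$ and $|A|\ge L+x_\phi$. In that case, matches start at exactly
$s_A|\Phi|-e_\phi$ positions of $\exp(A)$.
\end{lemma}
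\begin{proof}
We have $\exp(A)=Z^\infty(\phi\dd\phi+|A|]$. Thus a match starts at offset $x\ge0$ if and only
if $x\le|A|-L$ and $(\phi+x)\bmod p\in\Phi$. This gives the first claim. As $|A|=s_Ap$, exactly
$s_A|\Phi|$ offsets in $[0\dd|A|)$ satisfy the condition modulo $p$. We must subtract those
among $|A|-1,\ldots,|A|-L+1$. These are congruent to $-1,\ldots,-(L-1)$, so $e_\phi$ of them
satisfy the condition.
\end{proof}

The correction $e_\phi$ depends on the pattern and on the root, but not on the rule. This is
the property that lets us use grids like those of Navarro and Pacheco \cite{NP25}. We store the
distinct roots of the grammar in lexicographic order, each as a fragment of $T$. For each root
$\pi$ we store a grid $G_\pi$. Every rule $A\to B^s$ with $\pi_A=\pi$ contributes a point
$(|B|,|A|)$ to $G_\pi$, with the two weights $s_A\,c(A)$ and $c(A)$. Each rule appears in one
grid, so the total space is $O(g_{rl})$.

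\begin{lemma}\label{lem:fine}
The $z$ matching windows whose locus has a fine rule can be counted in time $O(m\log^3n)$ and
listed in time $O(m\log^3n+z\log n)$.
\end{lemma}
\begin{proof}
For each block $Z$ we compute $p=p(Z)$, and discard the block if $p>\mu$. We build a standard
structure for constant-time $\lcp$ queries on $P$ and $Z^\infty[1\dd p+L]$, in time
$O(m\log m)$. Lemma~\ref{lem:lv} then gives $\Phi$ in time $O(p)$. We discard the block if
$\Phi=\emptyset$. Otherwise, prefix sums and one scan of $\Phi$ give all the values $e_\phi$
and $x_\phi$ in time $O(p)$.

We search for each candidate $\pi=Z(\phi\dd\phi+p]$ among the stored roots, in time
$O(\log^3n)$ by Lemma~\ref{lem:pattern}. A root found from several blocks is processed only
once, with any of them. Let $F$ be the set of rules in the range
$[1\dd\mu]\times[L+x_\phi\dd n]$ of $G_\pi$. By Lemma~\ref{lem:formula}, these are exactly the
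fine rules with root $\pi$ that contain a match. They account for
\[
|\Phi|\cdot\sum_{A\in F}s_A\,c(A)\ -\ e_\phi\cdot\sum_{A\in F}c(A)
\]
windows, and both sums take time $O(\log^3n)$ (Section~\ref{sec:grids}). By
Lemma~\ref{lem:candidates}, no other root contributes.

To list the windows, we list $F$. For each of its rules we enumerate the matching offsets, by
traversing $\Phi$ cyclically, and add them to the positions of the nodes labeled $A$. Every
rule of $F$ yields at least one window.
\end{proof}

For example, take one mismatch and $P=\mathtt{ababcbab}$, so that $L=8$ and $\mu=2$. The block
$\mathtt{cbab}$ is discarded, and $Z=\mathtt{abab}$ gives $p=2$ and $\Phi=\{0\}$. A rule
$A\to B^{10}$ with $\exp(B)=\mathtt{ba}$ has $\phi=1$, $s_A=10$ and $e_1=4$. It contains
$10-4=6$ matches, at offsets $1,3,\ldots,11$.

\subsection{The final result}

The index consists of the structures of Section~\ref{sec:grammars}, the tree of
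Section~\ref{sec:coarse}, and the roots and grids of Section~\ref{sec:fine}. Each part takes
$O(g_{rl})$ words. A query first applies Lemma~\ref{lem:pattern}, and then combines the answers
of Lemmas~\ref{lem:coarse} and~\ref{lem:fine}. Recall that $\lambda=O(k)$ for the Hamming
distance and $\lambda=O(k^2)$ for the edit distance.

For the construction, it remains to find the roots. By Lemma~\ref{lem:fw}, a divisor of $|B|$
is a period of $\exp(A)=\exp(B)^s$ if and only if it is a multiple of $|\pi_A|$. We start with
$p=|B|$ and go through the prime factors $\ell$ of $|B|$, with multiplicity. We replace $p$ by
$p/\ell$ whenever an $\lcp$ query shows that $p/\ell$ is a period. A sieve up to $n$ provides
the factorizations, so all the roots are found in time $O(n\log n+g_{rl}\log^3n)$. We have
proved our main result.

\begin{theorem}\label{thm:main}
Let an RLCFG of size $g_{rl}$ generate $T[1\dd n]$, and let $k\ge1$ be a constant. Put $K=k$
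for the Hamming distance and $K=k^2$ for the edit distance. There is an index of $O(g_{rl})$
words that counts the $occ$ $k$-occurrences of any pattern $P[1\dd m]$ in time
$O(m\log^{O(K)}n)$, and locates them in time $O((m+occ)\log^{O(K)}n)$. It is built in
$O(n\log n+g_{rl}\log^{O(K)}n)$ expected time.
\end{theorem}

Randomness affects only the construction time. The answers are always correct, and the space
and query times hold in the worst case.

\subsection{An application}

Let $d_\ell$ be the number of distinct substrings of length $\ell$ in $T$, and let
$\delta=\max_\ell d_\ell/\ell$. Kociumaka, Navarro and Prezza \cite{KNP23} showed that
$O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words suffice to represent a text over an
alphabet of size $\sigma$, and that this is optimal as a function of $n$, $\sigma$ and
$\delta$. An RLCFG of that size can be built in $O(n)$ expected time, and it has been used to
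locate and count exact occurrences \cite{KNO24}. Applying Theorem~\ref{thm:main} to it adds
approximate search.

\begin{corollary}
For every constant $k$, with $K$ as in Theorem~\ref{thm:main}, there is an index of
$O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words that counts the $k$-occurrences of any
$P[1\dd m]$ in time $O(m\log^{O(K)}n)$ and locates them in time $O((m+occ)\log^{O(K)}n)$.
\end{corollary}

This space is always $O(n\log\sigma)$ bits. Thus, even on a text with no repetitiveness, the
positions that match with $k$ edits can be counted exactly, without listing them, in space
proportional to that of the text.

\section{Conclusion}

We have shown that a constant number of mismatches or edits can be allowed when searching any
RLCFG, with no asymptotic increase in space and a polylogarithmic increase in time. The
grouping of run-length rules by root, which Navarro and Pacheco \cite{NP25} used for exact
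counting, extends to errors for two reasons. One of $k+1$ blocks of the pattern exposes the
root, and the number of matches in a rule remains an affine function of its exponent. The
other rules are handled by a dialogue that decides each window exactly once, and whose search
tree fits in linear space thanks to function inversion.

Our exponents are large, and the result is of a theoretical nature. It remains open whether
the polylogarithmic term can be added to $m$ instead of multiplying it, as on plain texts
\cite{CGL04,CLSTW11}, and whether the exponent for counting with edits can be made linear
in $k$.

\begin{thebibliography}{99}

\bibitem{ACDI24}
Aronov, B., Cardinal, J., Dallant, J., Iacono, J.: A general technique for searching in
implicit sets via function inversion. In: Proc. SOSA (2024). arXiv:2311.12471

\bibitem{Ben80}
Bentley, J.L.: Multidimensional divide-and-conquer. Communications of the ACM
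\textbf{23}(4), 214--229 (1980)

\bibitem{BBM26}
Bibbens, J., Borevitz, L., McCauley, S.: Space-efficient text indexing with mismatches using
function inversion. arXiv:2604.01307 (2026)

\bibitem{BGSV14}
Bille, P., G{\o}rtz, I.L., Sach, B., Vildh{\o}j, H.W.: Time--space trade-offs for longest
common extensions. Journal of Discrete Algorithms \textbf{25}, 42--50 (2014)

\bibitem{BLRSRW15}
Bille, P., Landau, G.M., Raman, R., Sadakane, K., Rao, S.S., Weimann, O.: Random access to
grammar-compressed strings and trees. SIAM Journal on Computing \textbf{44}(3), 513--539 (2015)

\bibitem{CLSTW11}
Chan, H.L., Lam, T.W., Sung, W.K., Tam, S.L., Wong, S.S.: A linear size index for approximate
pattern matching. Journal of Discrete Algorithms \textbf{9}(4), 358--364 (2011)

\bibitem{CKW20}
Charalampopoulos, P., Kociumaka, T., Wellnitz, P.: Faster approximate pattern matching: A
unified approach. In: Proc. FOCS (2020). arXiv:2004.08350

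\bibitem{Cha88}
Chazelle, B.: A functional approach to data structures and its use in multidimensional
searching. SIAM Journal on Computing \textbf{17}(3), 427--462 (1988)

\bibitem{CEKNP20}
Christiansen, A.R., Ettienne, M.B., Kociumaka, T., Navarro, G., Prezza, N.: Optimal-time
dictionary-compressed indexes. ACM Transactions on Algorithms \textbf{17}(1), 1--39 (2020)

\bibitem{CNP21}
Claude, F., Navarro, G., Pacheco, A.: Grammar-compressed indexes with logarithmic search time.
Journal of Computer and System Sciences \textbf{118}, 53--74 (2021)

\bibitem{CFS19}
Cohen-Addad, V., Feuilloley, L., Starikovskaya, T.: Lower bounds for text indexing with
mismatches and differences. In: Proc. SODA (2019)

\bibitem{CGL04}
Cole, R., Gottlieb, L.A., Lewenstein, M.: Dictionary matching and indexing with errors and
don't cares. In: Proc. STOC, pp. 91--100 (2004)

\bibitem{DGYZ26}
Dinur, I., Golovnev, A., Yan, C., Zhu, Y.: Function inversion reporting. arXiv:2611.13294 (2026)

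\bibitem{FGHP14}
Ferrada, H., Gagie, T., Hirvola, T., Puglisi, S.J.: Hybrid indexes for repetitive datasets.
Philosophical Transactions of the Royal Society A \textbf{372}, article 20130137 (2014)

\bibitem{FN99}
Fiat, A., Naor, M.: Rigorous time/space trade-offs for inverting functions. SIAM Journal on
Computing \textbf{29}(3), 790--803 (1999)

\bibitem{FW65}
Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proceedings of the
American Mathematical Society \textbf{16}(1), 109--114 (1965)

\bibitem{GGP15}
Gagie, T., Gawrychowski, P., Puglisi, S.J.: Approximate pattern matching in LZ77-compressed
texts. Journal of Discrete Algorithms \textbf{32}, 64--68 (2015)

\bibitem{Hel80}
Hellman, M.: A cryptanalytic time-memory trade-off. IEEE Transactions on Information Theory
\textbf{26}(4), 401--406 (1980)

\bibitem{KU96}
K\"arkk\"ainen, J., Ukkonen, E.: Lempel-Ziv parsing and sublinear-size index structures for
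string matching. In: Proc. WSP, pp. 141--155 (1996)

\bibitem{KY00}
Kieffer, J.C., Yang, E.H.: Grammar-based codes: A new class of universal lossless source
codes. IEEE Transactions on Information Theory \textbf{46}(3), 737--754 (2000)

\bibitem{KNO24}
Kociumaka, T., Navarro, G., Olivares, F.: Near-optimal search time in $\delta$-optimal space,
and vice versa. Algorithmica \textbf{86}(4), 1031--1056 (2024)

\bibitem{KNP23}
Kociumaka, T., Navarro, G., Prezza, N.: Toward a definitive compressibility measure for
repetitive sequences. IEEE Transactions on Information Theory \textbf{69}(4), 2074--2092 (2023)

\bibitem{KR26}
Kociumaka, T., Radoszewski, J.: Space-efficient $k$-mismatch text indexes. In: Proc. SODA (2026)

\bibitem{LV86}
Landau, G.M., Vishkin, U.: Efficient string matching with $k$ mismatches. Theoretical Computer
Science \textbf{43}, 239--249 (1986)

\bibitem{LV89}
Landau, G.M., Vishkin, U.: Fast parallel and serial approximate string matching. Journal of
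Algorithms \textbf{10}(2), 157--169 (1989)

\bibitem{McC24}
McCauley, S.: Improved space-efficient approximate nearest neighbor search using function
inversion. In: Proc. ESA (2024)

\bibitem{Nav19}
Navarro, G.: Document listing on repetitive collections with guaranteed performance.
Theoretical Computer Science \textbf{772}, 58--72 (2019)

\bibitem{Nav21}
Navarro, G.: Indexing highly repetitive string collections, part II: Compressed indexes. ACM
Computing Surveys \textbf{54}(2), article 26 (2021)

\bibitem{NOU22}
Navarro, G., Olivares, F., Urbina, C.: Balancing run-length straight-line programs. In: Proc.
SPIRE, pp. 117--131 (2022)

\bibitem{NP25}
Navarro, G., Pacheco, A.: Counting on general run-length grammars. In: Proc. CPM (2025)

\bibitem{NIIBT16}
Nishimoto, T., I, T., Inenaga, S., Bannai, H., Takeda, M.: Fully dynamic data structure for
LCE queries in compressed space. In: Proc. MFCS, pp. 72:1--72:15 (2016)

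\bibitem{Oec03}
Oechslin, P.: Making a faster cryptanalytic time-memory trade-off. In: Proc. CRYPTO,
pp. 617--630 (2003)

\end{thebibliography}
\end{document}
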